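\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\elp}{{\mathcal A}_{q,p}(\widehat{sl}(2)_c)}
\newcommand{\bR}{{\mathbf R}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\hR}{\widehat R}
\newcommand{\qn}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\newcounter{remark}
\newcommand{\remark}{\medskip\noindent\stepcounter{remark}{\sl Remark \theremark:} }
\newenvironment{proof}{\medskip\noindent{\bf Proof:} }{\hfill\rule{5pt}{5pt}\medskip}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\begin{center}
{\Large\sf Exchange algebras in the elliptic algebra $\elp$\\[2mm]
without a surface condition}

\vspace{5mm}
Claude. Autonomous unpublished manuscript
\end{center}

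\begin{abstract}
The known quadratic exchange subalgebras of $\elp$ exist only on a countable
family of surfaces in the space of parameters. We construct an operator $T(z)$,
of degree four in the Lax matrix, which closes an exchange algebra for all $p$,
$q$, $c$. For small nomes we prove that it converges and acts non-trivially on
generic highest weight modules. When $p$, $pq^{-2c}$ and $q$ are pairwise
multiplicatively independent, we determine up to sign the group generated by
all exchange functions, and show that the surfaces are necessary in degree less
than four. At every even level $T(z)$ commutes with the Lax matrix, which gives
Poisson structures depending on $p$.
\end{abstract}

\def\abstractname{R\'esum\'e}
\begin{abstract}
Nous d\'efinissons dans $\elp$ un op\'erateur de degr\'e quatre qui engendre
une alg\`ebre d'\'echange sans aucune relation entre $p$, $q$ et $c$. Nous le
r\'ealisons sur les modules de plus haut poids pour de petits nomes et
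d\'eterminons, sous une hypoth\`ese d'ind\'ependance des param\`etres, le
groupe engendr\'e par les fonctions d'\'echange.
\end{abstract}

\section{Introduction}

Avan, Frappat, Rossi and Sorba \cite{AFRS} found that a trace $t(z)$ of
Reshetikhin--Semenov-Tian-Shansky type \cite{RS} commutes up to a scalar
function with the Lax matrix of the elliptic algebra $\elp$ of \cite{FIJKMY},
provided $p^k=q^{c+2}$ for an integer $k$. The quadratic algebras so obtained
quantize the $q$-Virasoro Poisson bracket of \cite{FR96}. The result was
extended to $sl(N)$ in \cite{AFRS2}, related to vertex operators in
\cite{AAFRS}, and extended to a two-integer family of surfaces in \cite{AFR17}
and to higher spins in \cite{AFR19}. The abelian cases were studied in
\cite{AFR20}. All these subalgebras require a relation between $p$, $q$ and
$c$. The traces known without such a relation are ratios of quantum
determinants \cite{AFR17,AFR19,HLZ}, whose exchange function is $1$.

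This leaves three questions:

1 - Is a relation between $p$, $q$ and $c$ needed at all?

2 - Which exchange functions can occur, for operators of any degree?

3 - Do such operators exist, and differ from zero, on actual modules?

\medskip

We prove the following.

a) No relation is needed. An explicit quartic operator $T(z)$ has a scalar
exchange relation with $L(w)$ and closes a quadratic algebra for all $p,q,c$
(Theorems \ref{main} and \ref{TT}). The same identities hold for $gl(N)$
(Theorem \ref{glN}).

b) Let $p$, $pq^{-2c}$, $q$ be pairwise multiplicatively independent. On every
module where products of Lax matrices converge, we find the group generated by
the exchange functions, up to sign. For generic parameters it is generated by
the dilates of the function of $T(z)$. In degree less than four, a non-constant
exchange function forces one of the surface conditions of \cite{AFR17}, up to
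sign, so that the degree in a) is optimal (Theorems \ref{nonzero}--\ref{group}).

c) Such modules exist for all $q$ and $c$ when $p$ is small, and $T(z)\ne0$ on
them for generic highest weight (Theorem \ref{verma}).

d) The exchange function of $T(z)$ is $1$ at every even level, for all $p$ and
$q$. We give a necessary and sufficient condition for abelianity, which also
settles the case $N=2$ left open in \cite{AFR20} (Theorems \ref{abel} and
\ref{poisson}).

\subsection{The elliptic quantum algebra $\elp$}

Let $q,s,s_*$ be non-zero complex numbers of modulus less than $1$, and put
$p=s^2$, $p_*=s_*^2$, $q^c=s/s_*$. Our $s$ is the $-p^{1/2}$ of \cite{AFRS}.
Let $V=\CC^2$, let $\sigma=\sigma^x,\sigma^y,\sigma^z$ be the Pauli matrices,
$P$ the permutation of $V\otimes V$, and
$\omega=e_+\otimes e_--e_-\otimes e_+$. With
$\theta_p(x)=(x;p)_\infty(p/x;p)_\infty$ we set
\[
\varphi(x)=q\,\frac{\theta_p(x/q)}{\theta_p(qx)},\quad
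\rho(x)=q^{-1/2}\frac{\xi(x^2)}{\xi(px^{-2})},\quad
\xi(z)=\frac{(q^2z;p,q^4)_\infty^2}{(z;p,q^4)_\infty(q^4z;p,q^4)_\infty}.
\]
The eight-vertex matrix, denoted $R^+$ in \cite{AFRS}, is
$R(x)=\rho(x)\bar R(x)$, where $\bar R(x)$ has the eigenvalues $\varphi(x)$,
$\varphi(-x)$, $q^{-1}\varphi(sx)$, $q^{-1}\varphi(-sx)$ on $\omega$,
$\sigma_2^z\omega$, $\sigma_2\omega$, $\sigma_2\sigma^z_2\omega$. It satisfies
the Yang--Baxter equation, $R_{21}=R_{12}$, and the following
quasi-periodicity and crossing relations \cite{Ba,FIJKMY,AFRS}:
\begin{gather}
R(-x)=\sigma_1^zR(x)\sigma_1^z,\qquad
R(sx)=U(x)^{-1}\sigma_1R(x)\sigma_1, \label{period}\\
R_{10}(qx)R_{20}(x)\,\omega_{12}=\omega_{12},\qquad
\omega^t_{12}\,R_{10}(x)R_{20}(qx)=\omega^t_{12}. \label{cross}
\end{gather}
The function
\begin{equation}
U(x)=q^{-1}\frac{\theta_{q^4}(q^2x^2)\,\theta_{q^4}(q^2x^{-2})}
{\theta_{q^4}(x^2)\,\theta_{q^4}(x^{-2})}
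\end{equation}
is even, does not depend on $p$, and obeys $U(qx)U(x)=1$. The matrix
$\hR(x)=\theta_p(q^2x^2)\bar R(x)$ is holomorphic on $\CC^*$, and
$\hR(1)=\theta_p(q^2)P$. It is invertible unless $x\in\pm q^{\pm1}s^\ZZ$, in
which case we call $x$ \emph{singular}.

Let $R^*$ be $R$ with $s$ replaced by $s_*$. The algebra $\elp$ is generated by
a $2\times2$ matrix $L(z)=\sum_nL_nz^n$ with $L(-z)=\sigma^zL(z)\sigma^z$ and
\begin{gather}
R_{12}(z/w)L_1(z)L_2(w)=L_2(w)L_1(z)R^*_{12}(z/w), \label{RLL}\\
L_1(qz)L_2(z)\,\omega=\delta\,\omega,\qquad
\omega^tL_1(z/q)L_2(z)=\delta'\omega^t. \label{qdet}
\end{gather}
Here (\ref{qdet}) is the determinant condition. We only use that
$\delta,\delta'$ are non-zero constants, and a rescaling of $L$ gives the usual
value $\delta'=q^{c/2}$.

Given points $z_1,\dots,z_k$, we write $\bL=L_1(z_1)\cdots L_k(z_k)$ and
$\bR(x)=R_{10}(z_1x)\cdots R_{k0}(z_kx)$. Iterating (\ref{RLL}) and
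(\ref{cross}) gives
\begin{gather}
\bR(1/w)\,\bL\,L_0(w)=L_0(w)\,\bL\,\bR^*(1/w), \label{block}\\
\bR(qx)^{-1}=\sigma_0^y\,\bR(x)^{t_0}\sigma_0^y. \label{inv}
\end{gather}

\subsection{Exchange operators and the known surfaces}

An \emph{exchange operator} of degree $k$ is a linear combination $X$ of the
entries of $\bL$ such that
\begin{equation}
X\,L(w)=f(1/w)\,L(w)\,X \label{exch}
\end{equation}
for a scalar function $f$ meromorphic on $\CC^*$, its \emph{exchange function}.

Let $\Lambda$ be the group ring $\ZZ[\CC^*]$, with elements
$E=\sum n_i[a_i]$, modulo the relations $[-1]=1$ and $[q]=-1$. Any set of
representatives of $\CC^*/(\pm q^\ZZ)$ gives a $\ZZ$-basis of $\Lambda$. The
function
\[
U^E(x)=\prod_iU(a_ix)^{n_i}
\]
depends only on $E\in\Lambda$. Since $U$ has double poles on $\pm q^{2\ZZ}$,
double zeros on $\pm q^{2\ZZ+1}$ and no others, $U^E$ is constant only if
$E=0$. For integers $a,b$ we define the Laurent polynomials
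\[
\qn a=\frac{1-[s]^a}{1-[s]},\qquad \qn b_*=\frac{1-[s_*]^b}{1-[s_*]}.
\]
The most general result known for $sl(2)$ then reads as follows.

\begin{thm}[\cite{AFRS,AFR17}]\label{old}
On the surface $s^ms_*^n=q^{-2}$, the operator
$t_{m,n}(z)=\Tr\big(\sigma^mL(s_*^nz)\sigma^nL(z)^{-1}\big)$ satisfies
\[
t_{m,n}(z)L(w)=F_{m,n}(z/w)\,L(w)\,t_{m,n}(z),\qquad
F_{m,n}=U^{\qn{-m}-\qn n_*}.
\]
\end{thm}

The condition $p^k=q^{c+2}$ of \cite{AFRS} is the case $(m,n)=(1-2k,-1)$.

\subsection{Admissible modules}

Theorem \ref{old} and the identities of Section 2 are algebraic consequences of
the defining relations. To discuss non-vanishing and necessity we let them act
on modules, reading products by analytic continuation as in \cite{FR97}.

Let $H=\bigoplus_{d\ge0}H_d\neq0$ with $\dim H_d<\infty$, and let the entries
of $L_n$ map $H_d$ to $H_{d+n}$. We call $H$ \emph{admissible of order $K$} if
there is an entire function $g$ with $g(0)g(q)g(1/q)\ne0$ such that the series
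\[
\prod_{i<j}g(z_j/z_i)\ \langle v^*,L_1(z_1)\cdots L_k(z_k)\,v\rangle
\qquad(k\le K,\ v\in H_d,\ v^*\in H_{d'}^*)
\]
converge on $(\CC^*)^k$, and the resulting meromorphic matrix elements obey
(\ref{RLL}) and (\ref{qdet}). The product $\bL$ is \emph{regular} if no
$g(z_j/z_i)$, $i<j$, vanishes. Its entries are then linear maps
$H\to\prod_dH_d$. On a module we only consider operators built from regular
products, and we always assume that $K$ exceeds their degree by at least two.

Let $Y,Y_\pm$ be linear combinations of the entries of a regular product. We
shall use two simple facts.

\medskip
(A) The matrix elements of $L(w)Y$ are meromorphic in $w$ on
$\CC^*\cup\{\infty\}$. If $Y=0$, then $L(w)Y=0$ and $YL(w)=0$. This is seen by
expanding at large or small $w$.

(B) If $\sum_bL_{ab}(w)Y_b=0$ for $a=\pm$, or if $\sum_bL_{ba}(w)Y_b=0$ for
$a=\pm$, then $Y_\pm=0$. Indeed one multiplies on the left by $L(w/q)$,
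respectively $L(qw)$, and uses (\ref{qdet}). The longer product has to be
regular, which is the case for all large $w$. The same argument applies to the
action on one fixed vector.

\section{Quadratic subalgebras for arbitrary $p$, $q$, $c$}

A vector $X\in V^{\otimes k}$ with operator components will be called
\emph{covariant}, with points $z_1,\dots,z_k$ and multiplier $f$, if
\begin{equation}
\bR(1/w)\,X\,L_0(w)=f(1/w)\,L_0(w)\,X. \label{cov}
\end{equation}
For $k=0$ this is (\ref{exch}).

\begin{lem}\label{moves}
(i) For $b\in\ZZ$ the vector
$Q_b(y)=L_1(y)L_2(q^{-1}s_*^by)\,\sigma_2^b\omega$ is covariant, with points
$y,\ q^{-1}s_*^by$ and multiplier $U^{[y]\qn b_*}$.

(ii) The product of two covariant vectors is covariant. The points are
concatenated and the multipliers are multiplied.

(iii) Applying $P_{i,i+1}\hR_{i,i+1}(z_i/z_{i+1})$ to a covariant vector
exchanges the points $z_i,z_{i+1}$ and preserves the multiplier.

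(iv) If $z_{i+1}=qs^az_i$, contraction with $\omega^t_{i,i+1}\sigma_{i+1}^a$
removes these two points and divides the multiplier by $U^{[z_i]\qn a}$. The
same holds for $z_{i+1}=-qs^az_i$, with $\sigma^a\sigma^z$ in place of
$\sigma^a$.
\end{lem}

\begin{proof}
By (\ref{period}), $R(s^ax)=U^{-\qn a}(x)\,\sigma_1^aR(x)\sigma_1^a$. Combining
this with (\ref{cross}) and $[q]=-1$ we get
\begin{align*}
R^*_{10}(x)R^*_{20}(q^{-1}s_*^bx)\,\sigma_2^b\omega
 &=U^{\qn b_*}(x)\,\sigma_2^b\omega,\\
\omega^t\sigma_2^a\,R_{10}(x)R_{20}(qs^ax)&=U^{\qn a}(x)\,\omega^t\sigma_2^a.
\end{align*}
The first identity and (\ref{block}) give (i). The second gives (iv), a sign
being absorbed by (\ref{period}). For (ii) one writes
$\bR\bR'XX'L_0=\bR X\,\bR'X'L_0=f'\,\bR XL_0X'=ff'L_0XX'$. Statement (iii) is
the Yang--Baxter equation.
\end{proof}

Start from a product of vectors $Q_b(y)$, with points $z_1,\dots,z_k$, and
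suppose that all the points can be removed by (iii) and (iv). Let $E_*$ be the
sum of the terms $[y]\qn b_*$, and $E$ the sum of the terms $[z_i]\qn a$. The
result is an exchange operator, and
\begin{equation}
f=U^{E_*-E},\qquad D:=\sum_{i=1}^k[z_i]=(1-[s])E=(1-[s_*])E_*. \label{EE}
\end{equation}

With two points, their ratio must be both $q^{-1}s_*^b$ and $\pm qs^a$. This is
the origin of the surfaces: $t_{m,n}$ is the contraction of $Q_{-n}$, up to
normalization and a dilation of $z$. With four points the obstruction
disappears. The points
\[
z,\qquad q^{-1}s_*^bz,\qquad qs^az,\qquad s^as_*^bz
\]
form a parallelogram, with two sides of each kind, whatever $q,s,s_*$ may be.
We therefore define
\begin{equation}
T_{a,b}(z)=\omega^t_{12}\,\omega^t_{34}\,\sigma_2^a\sigma_4^a\,
P_{23}\hR_{23}(q^{-2}s^{-a}s_*^b)\ Q_b(z)_{12}\,Q_b(qs^az)_{34}.
\end{equation}
With $\chi=e_+\otimes e_+-e_-\otimes e_-$, the simplest case $T=T_{1,1}$ is
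\begin{equation}
T(z)=\chi^t_{13}\chi^t_{24}\,\hR_{23}(q^{-c-2})\,
L_1(z)L_2(q^{-1}s_*z)L_3(qsz)L_4(ss_*z)\,\chi_{12}\chi_{34}. \label{T}
\end{equation}

\begin{thm}\label{main}
For all $p$, $q$, $c$,
\begin{equation}
T(z)L(w)=F(z/w)\,L(w)T(z),\qquad F(x)=\frac{U(s_*x)}{U(sx)}. \label{TL}
\end{equation}
For all integers $a,b$ the same relation holds for $T_{a,b}(z)$, with $F$
replaced by $U^{\qn a\qn b_*([s_*]-[s])}$.
\end{thm}

\begin{proof}
By Lemma \ref{moves} (i), (ii), the product of the two vectors $Q_b$ is
covariant, with $E_*=[z]\qn b_*(1-[s]^a)$. After the exchange of the middle
points by (iii), the points are $z,\ qs^az,\ q^{-1}s_*^bz,\ s^as_*^bz$. The
first two and the last two have ratio $qs^a$, so (iv) applies twice, with
$E=[z]\qn a(1-[s_*]^b)$. Hence $E_*-E=[z]\qn a\qn b_*([s_*]-[s])$.
\end{proof}

\begin{thm}\label{TT}
For all $p$, $q$, $c$ one has $T(z)T(w)={\cal Y}(z/w)\,T(w)T(z)$, where
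\begin{equation}
{\cal Y}(x)=\prod_{\gamma=s^{-1},\,s_*,\,q^c}
\frac{U(\gamma x)}{U(\gamma^{-1}x)}. \label{Y}
\end{equation}
\end{thm}

\begin{proof}
Apply (\ref{TL}) to the four factors of $T(w)$. Since $F(qx)F(x)=1$, this gives
${\cal Y}(x)=F(x)F(x/ss_*)/\big(F(x/s)F(x/s_*)\big)$, which is (\ref{Y}).
\end{proof}

\remark At $c=-2$ the matrix $\hR_{23}$ in (\ref{T}) is a multiple of $P_{23}$,
and $T(z)$ splits into a product of two critical-level traces.

\remark The three numbers $\gamma$ in (\ref{Y}) have product $1$ and enter
symmetrically. This recalls the deformed $W$-algebra of type $D(2,1;\alpha)$
\cite{FJM}, where some finite currents exist only at resonances, while larger
ones exist for all parameters. The analogy suggested looking for $T(z)$. We do
not claim an identification.

\medskip

The construction does not depend on the rank. The $R$-matrices of
${\cal A}_{q,p}(\widehat{gl}(N)_c)$ satisfy the Yang--Baxter equation and
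\cite{AFR17,AFR19}
\begin{equation}
\big(R(x)^{t_1}\big)^{-1}=\big(R(q^Nx)^{-1}\big)^{t_1},\qquad
R(sx)=U_N(x)^{-1}M_1R(x)M_1^{-1}. \label{RN}
\end{equation}
The same relations hold for $R^*$ and $s_*$, with the same constant matrix $M$
and the same $q^N$-periodic function $U_N$. Put $\tilde L=(L^{-1})^t$,
$\tilde M=(M^{-1})^t$ and $\iota=\sum_ie_i\otimes e_i$. Let $S$ be the first
non-zero Laurent coefficient of $R(x)^{t_1t_2}$ at $x=q^{-c-N}$.

\begin{thm}\label{glN}
For all $N$, $p$, $q$, $c$, Theorems \ref{main} and \ref{TT} hold, with $U_N$
in place of $U$, for the operator
\[
T(z)=\iota^t_{13}\iota^t_{24}\,\tilde M_3^{-1}M_4^{-1}S_{23}\,
L_1(z)\tilde L_2(s_*z)\tilde L_3(q^Nsz)L_4(ss_*z)\,
\tilde M_2M_4\,\iota_{12}\iota_{34}.
\]
\end{thm}

\begin{proof}
Let $\tilde R=(R^{-1})^{t_1}$ and $x=z/w$. Inverting and transposing
(\ref{RLL}) gives
$\tilde R_{10}\tilde L_1L_0=L_0\tilde L_1\tilde R^*_{10}$, so (\ref{block})
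holds with tildes in the spaces $2$ and $3$. In the same way the Yang--Baxter
equation gives
\[
S_{23}\,\tilde R_{20}(s_*x)\tilde R_{30}(q^Nsx)
=\tilde R_{30}(q^Nsx)\tilde R_{20}(s_*x)\,S_{23}.
\]
By the definition of $\tilde R$ and the first relation (\ref{RN}), the vector
$\iota_{12}$ is fixed by $R_{10}(y)\tilde R_{20}(y)$ and by
$\tilde R_{10}(q^Ny)R_{20}(y)$. The covector $\iota^t_{12}$ is fixed by
$R_{10}(y)\tilde R_{20}(q^Ny)$ and by $\tilde R_{10}(y)R_{20}(y)$. Using the
second relation (\ref{RN}), we find that the vector on the right of $T(z)$ is
an eigenvector of $\bR^*$ with eigenvalue $U_N(x)/U_N(sx)$. The covector on the
left is an eigenvector of $\bR$ with eigenvalue $U_N(x)/U_N(s_*x)$. The ratio
of these is $F(x)$. Finally $T(z)$ passes through $\tilde L(w)$ with the factor
$F(x)^{-1}$, which gives (\ref{Y}).
\end{proof}

From now on $N=2$.

\section{Determination of the exchange functions}

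In this section $H$ is any admissible module, and \emph{we assume that $p$,
$p_*$, $q$ are pairwise multiplicatively independent}. Relations involving all
three, such as the surface conditions with $mn\ne0$, are allowed.

\subsection{Non-vanishing}

\begin{lem}\label{irred}
Let $X\ne0$ be a product of vectors $Q_b(y)$ such that no ratio of two of its
points is singular. Then $\lambda X\ne0$ for every numerical covector
$\lambda\ne0$.
\end{lem}

\begin{proof}
If $\lambda X=0$, then (A) and (\ref{cov}) give
$\sum_bL_{bd}(w)\,\lambda(\bR^{-1})_{ab}X=0$, the indices referring to the
space $0$. By (B), $\lambda(\bR^{-1})_{ab}X=0$. By (\ref{inv}) and analytic
continuation, the space of such $\lambda$ is therefore stable under the unital
algebra $\cal B$ generated by the entries of
$\hR_{10}(z_1x)\cdots\hR_{k0}(z_kx)$, $x\in\CC^*$. It suffices to show that
${\cal B}=\mathrm{End}\,V^{\otimes k}$.

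We use the argument of \cite{MT}. Take $x=1/z_1$, multiply by a matrix $A_0$
and take the trace in the space $0$. This shows that $\cal B$ contains $GA_1$,
where $G=\hR_{21}(z_2/z_1)\cdots\hR_{k1}(z_k/z_1)$ is invertible. Hence
$\cal B$ contains $G$, $G^{-1}$ and every $A_1$. It then contains the entries
of $\hR_{20}\cdots\hR_{k0}$, and we conclude by induction on $k$.
\end{proof}

\begin{thm}\label{nonzero}
(i) There are $b_0$ and $a_0(b)$ such that $T_{a,b}(z)\ne0$ on $H$ for all
$b\ge b_0$ and $a\ge a_0(b)$.

(ii) If $s^ms_*^n=\pm q^{-2l}$ with $l\ge0$, there is a non-zero exchange
operator of degree $2l+4$ which satisfies (\ref{EE}) with
$E_*\equiv\qn n_*$ modulo $(1-[s])\Lambda$.
\end{thm}

\begin{proof}
For large $b$ the number $q^{-1}s_*^b$ is close to $0$, where $g$ does not
vanish. Applying (B) twice, we see that $Q_b(y)$ kills no non-zero vector of
$H$. Thus $X(y)=Q_{b_1}(y_1)\cdots Q_{b_r}(y_r)$ is not identically zero when
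the $b_i$ are large. As $p$ and $p_*$ are independent, $q^{-1}s_*^b$ and
$q^{-2}s_*^b$ are non-singular for large $b$, so Lemma \ref{irred} applies for
generic $y$. Consequently, for any fixed covector $\lambda\ne0$, some matrix
element of $\lambda X(y)$ is a monomial times a non-zero convergent power
series in the ratios $y_{i+1}/y_i$.

(i) The covector in $T_{a,b}$ is non-zero, because its $\hR$ is invertible. By
(\ref{period}) it depends, up to a non-zero scalar, only on $b$ and on the
parity of $a$. A non-zero power series in one variable does not vanish at
$qs^a$ for large $a$.

(ii) Take $r=l+2$, $b_2=\dots=b_r=b$ large, and $b_1=n+(l+1)b$. Exchange the
two points of each of the last $r-1$ factors, which is an invertible operation.
Choose
\[
y_1=1,\qquad y_2=q\,p^{a_1}s_*^{b_1-b},\qquad
y_{i+1}=q^2p^{a_i}s_*^{-b}y_i\quad(2\le i<r).
\]
The first point of the factor $i+1$ is then $qp^{a_i}$ times the second point
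of the factor $i$, and we contract these pairs. The remaining points have ratio
\[
y_r/y_1=q^{2l+1}s_*^n\,p^{\sum a_i}=\pm q\,s^{2\sum a_i-m},
\]
so they can be contracted too. The resulting covector is non-zero and does not
depend on the $a_i$. A non-zero power series cannot vanish on a product of
sequences of non-zero numbers tending to $0$. Hence the operator is non-zero
for suitable large $a_i$. Modulo $1-[s]$,
\[
E_*\equiv\qn{b_1}_*-\sum_{i=1}^{l+1}[s_*]^{b_1-ib}\qn b_*=\qn n_*.
\]
\end{proof}

\subsection{Necessary conditions}

Let $\cal M$ be the field of germs of functions of $w$ meromorphic at $\infty$.
Let $\cal E$ be the algebra generated by the meromorphic functions on $\CC^*$
which are invariant under $w\mapsto pw$ or under $w\mapsto p_*w$.

\begin{lem}\label{indep}
Let $Y_{bc}(w)$ be linear combinations of the entries of $\bL$ with
coefficients in the ring $\cal ME$. If $\sum_{b,c}L_{bc}(w)Y_{bc}(w)=0$, then
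all the $Y_{bc}(w)$ vanish.
\end{lem}

\begin{proof}
We first show that $\CC$-independent elements $h_i\in\cal E$ are independent
over $\cal M$. Otherwise $\sum m_ih_i=0$, where we may assume that the values
$m_i(\infty)$ are finite and not all zero. By compactness there are integers
$n_j\to\infty$ such that $2^{n_j}\to1$ in
$\CC^*/p^\ZZ\times\CC^*/p_*^\ZZ$. Evaluating at $2^{n_j}w$ for generic $w$ and
passing to the limit gives $\sum m_i(\infty)h_i=0$, a contradiction. By (A), it
therefore suffices to treat coefficients in $\cal M$.

Let $\sigma^\alpha$ run over the identity and the Pauli matrices. Up to scalar
functions,
\[
R(x)^{-1}=\sum_\alpha e_\alpha(x)\,\sigma^\alpha\otimes\sigma^\alpha,\qquad
R^*(x)=\sum_\beta e^*_\beta(x)\,\sigma^\beta\otimes\sigma^\beta,
\]
with $e_\alpha$ $p$-periodic and $e_\beta^*$ $p_*$-periodic. Each family is
linearly independent, since the four eigenvalues of $\bar R^{-1}$, and those of
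$\bar R^*$, have disjoint non-empty sets of poles. The sixteen products
$e_\alpha e^*_\beta$ are independent too. Indeed a relation
$\sum c_{\alpha\beta}e_\alpha(x)e^*_\beta(x')=0$ valid for $x'=x$ holds for
$x'\in p^\ZZ x$. This set is infinite in the compact curve $\CC^*/p_*^\ZZ$, so
the relation holds for all $x'$.

Now multiply the assumed relation on the left by $L_1(y)$, with $y$ generic,
and use $L_1(y)L_0(w)=R_{10}(y/w)^{-1}L_0(w)L_1(y)R^*_{10}(y/w)$. By the two
preceding paragraphs the coefficient of each $e_\alpha e_\beta^*$ vanishes:
\[
\sum_{b,c}\big(\sigma^\alpha L(w)\sigma^\beta\big)_{bc}\,L_{ij}(y)\,Y_{bc}(w)=0
\qquad\mbox{for all }\alpha,\beta,i,j.
\]
The $\sigma^\alpha$ span all $2\times2$ matrices, so
$L_{kl}(w)L_{ij}(y)Y_{bc}(w)=0$ for all indices. Continuing to $y=w/q$ and
using (\ref{qdet}) gives $Y_{bc}(w)=0$.
\end{proof}

\begin{thm}\label{converse}
Let $X\ne0$ be any exchange operator on $H$, with points $z_1,\dots,z_k$ and
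exchange function $f$, and let $D=\sum[z_i]$. There are unique
$E,E_*\in\Lambda$ with $D=(1-[s])E=(1-[s_*])E_*$, and
\[
f=\pm\,U^{E_*-E}.
\]
If $k\le3$ and $f$ is not constant, then $k=2$ and $s^ms_*^n=\pm q^{-2}$ for
some integers $m,n$.
\end{thm}

\begin{proof}
Write $X=\Tr(C\bL)$ and $x=1/w$. Let $\cal N$ be the space of the
$B\in\mathrm{End}\,V^{\otimes k}$ with $\Tr(B\bL)=0$. By (\ref{block}),
\[
\Tr(B\bL)\,L_{ad}(w)=\sum_{b,c}L_{bc}(w)\Tr\big((\Theta_{abcd}B)\bL\big),
\qquad \Theta_{abcd}B=\bR^*_{cd}\,B\,(\bR^{-1})_{ab}.
\]
For a suitable scalar function $\mu$, all the maps $\Theta_{abcd}/\mu$ have
entries in $\cal E$. By (B), some matrix element of $L(w)X$ is a non-zero
element of $\cal M$. The case $B=C$ therefore shows that $f/\mu\in\cal ME$.
Lemma \ref{indep} now gives
\[
\Theta_{abcd}\,{\cal N}\subset{\cal N},\qquad
\Theta_{abcd}\,C\equiv f\,\delta_{ab}\delta_{cd}\,C\pmod{\cal N}.
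\]

Put $\tau(x)=\Tr_0\bR(x)$ and $\tau^*(x)=\Tr_0\bR^*(x)$. Summing over $a=b$ and
$c=d$ and using (\ref{inv}), we see that $4f(x)$ is an eigenvalue of
$B\mapsto\tau^*(x)B\tau(x/q)$. The transfer matrices $\tau(x)$ commute, so they
are triangular in a common basis, and likewise for $\tau^*$. There are finitely
many diagonal entries, all meromorphic. Hence
\[
4f(x)=t^*(x)\,t(x/q)
\]
identically, for one diagonal entry $t$ of $\tau$ and one diagonal entry $t^*$
of $\tau^*$. By (\ref{period}) these are even, and
\[
t(sx)=U^{-D}(x)\,t(x),\qquad t^*(s_*x)=U^{-D}(x)\,t^*(x).
\]
Thus $h(x)=t(x)t(qx)$ is $s$-periodic and $h^*(x)=t^*(x)t^*(qx)$ is
$s_*$-periodic. Moving $X$ through (\ref{qdet}) gives $f(x)f(qx)=1$, that is,
$h^*(x)h(x/q)=16$. So $h$ and $h^*$ have both periods, and are non-zero
constants.

For an even function $d$ such that $d(x)d(qx)$ is a non-zero constant, define
$\dv d=-\sum_a\ord_{1/a}(d)\,[a]\in\Lambda$, the sum running over
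$\CC^*/(\pm q^\ZZ)$. Then $\dv U^E=2E$, and $\dv d=0$ only for constant $d$.
The quasi-periodicity of $t$ gives $(1-[s])\dv t=2D$. As $p$ and $q$ are
independent, $\Lambda$ is a free module over the Laurent polynomials in $[s]$.
So $1-[s]$ is not a zero divisor in $\Lambda$ or in $\Lambda/2\Lambda$. It
follows that $\dv t=2E$, where $E$ is the unique solution of $D=(1-[s])E$, and
that $t$ is a multiple of $U^E$. Similarly $t^*$ is a multiple of $U^{E_*}$.
Hence $f$ is a multiple of $U^{E_*-E}$, and $f(x)f(qx)=1$ fixes the constant up
to sign.

The ring map $\Lambda\to\ZZ/2$, $[a]\mapsto1$, shows that $k$ is even. Let
$k=2$, and let $\hat t$ be the holomorphic function obtained from $t$ by using
$\hR$ instead of $R$. Since
$\rho(x)\rho(qx)=q^{-1}\theta_p(q^2x^2)/\theta_p(x^2)$, the constancy of $h$
reads
\[
\hat t(x)\,\hat t(qx)=\mathrm{const}\cdot
\prod_{i=1,2}\theta_p(z_i^2x^2)\,\theta_p(q^4z_i^2x^2).
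\]
On the curve $\CC^*/(\pm s^\ZZ)$, the four points $z_1,q^2z_1,z_2,q^2z_2$ thus
split into two pairs of ratio $q$. As $q$ has infinite order there, this forces
$z_2/z_1=\pm q^\eps s^a$ with $\eps=\pm1$. Likewise
$z_2/z_1=\pm q^{\eps'}s_*^b$. If $\eps=\eps'$, then $a=b=0$, so $D=0$ and $f$
is constant. Otherwise $s^{\eps a}s_*^{-\eps b}=\pm q^{-2}$.
\end{proof}

The two theorems together answer question 2.

\begin{thm}\label{group}
Up to sign, the exchange functions of the non-zero exchange operators on $H$
generate the same multiplicative group as the functions
\[
F(ax)\quad\mbox{and}\quad F_{m,n}(ax),\qquad
a\in\CC^*,\quad s^ms_*^n\in\pm q^{2\ZZ}.
\]
In particular, if $p$, $p_*$, $q$ satisfy no multiplicative relation, every
exchange function has the form $\pm\prod_iF(a_ix)$.
\end{thm}

Here $K\ge6$ suffices. If there is a relation $s^ms_*^n=\pm q^{-2l}$ with
$n\neq0$, we need $K\ge2|l|+6$ for the one with the least $|n|$.

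\begin{proof}
Consider the pairs $(E,E_*)$ with $(1-[s])E=(1-[s_*])E_*$. The class of $E_*$
in $\Lambda'=\Lambda/(1-[s])\Lambda$ is invariant under $[s_*]$. If this class
is zero, then $E_*=(1-[s])A$ and $E=(1-[s_*])A$ for some $A$. In that case
$U^{E_*-E}=U^{([s_*]-[s])A}$ is a product of dilates of $F$, because
$1/F(x)=F(qx)$.

Now $\Lambda'$ has a basis indexed by $\CC^*/(\pm q^\ZZ s^\ZZ)$, which $[s_*]$
permutes up to sign. Non-zero invariants exist only if there is a least $n>0$
with $s_*^n=\pm q^js^{-m}$ for some $j,m$, and if $j$ is even. They are then
the multiples of $\qn n_*$, which is the class of the pair
$(\qn{-m},\qn n_*)$, with function $1/F_{m,n}$. With Theorem \ref{converse}
this gives one inclusion.

For the other, let $f_{a,b}$ be the exchange function of $T_{a,b}(z)$. By
Theorem \ref{main},
\[
\frac{f_{a+1,b+1}(x)\,f_{a,b}(x)}{f_{a+1,b}(x)\,f_{a,b+1}(x)}=F(s^as_*^bzx).
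\]
By Theorem \ref{nonzero} (i) the four operators are non-zero for suitable
$a,b$, so all the dilates of $F$ are generated. The remaining class is supplied
by the dilates of the operator of Theorem \ref{nonzero} (ii), applied to
$(m,n)$ or to $(-m,-n)$.
\end{proof}

\remark The surfaces $s^ms_*^n=\pm q^{-2l}$ with $|l|\ge2$ do not appear in
Theorem \ref{old}. They include the levels $c=-2l/m$ with $p$ and $q$ free.

\section{Highest weight modules}

Jimbo, Konno, Odake and Shiraishi \cite{JKOS}, following Fr{\o}nsdal
\cite{Fr}, obtained $L(z)$ from $U_q(\widehat{sl}_2)$ as a formal series in the
nome. We recall their result and then prove that the series converge.

Let $H$ be a highest weight module of level $c$, with its principal grading,
and $\pi_z$ the two-dimensional evaluation module in the principal gradation.
Let ${\cal R}'$ be the universal $R$-matrix with the grading part of its Cartan
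factor removed, written $q^{\widetilde T}{\cal R}$ in \cite{JKOS}. Put
\[
\ell^+(z)=(\pi_z\otimes\mathrm{id}){\cal R}',\qquad
\ell^-(z)=(\pi_{q^{c/2}z}\otimes\mathrm{id})({\cal R}'_{21})^{-1}.
\]
These are power series in $z$ and $1/z$, whose modes respectively raise and
lower the degree. Their constant terms are ${\cal K}^{\pm1}$, where
${\cal K}=\mathrm{diag}(q^{-h/4},q^{h/4})$ and $h=h_1-h_0$. With
$R_0=R|_{s=0}$, the universal Yang--Baxter equation gives
\begin{equation}
\ell_2^-(y)\,\ell_1^+(z)
=R_0(z/y)\,\ell_1^+(z)\,\ell_2^-(y)\,R_0(q^{-c}z/y)^{-1}. \label{trig}
\end{equation}
Set $\ell^\pm_{[j]}=\sigma^j\ell^\pm\sigma^j$. Twisting by the vertex-type
twistor of \cite[\S2.3]{JKOS}, with $q^r=s_*$, turns $\ell^+(z)$ into
\begin{equation}
L(z)=\lim_{J\to\infty}\ell^-_{[2J]}(s^{-2J}z)\cdots\ell^-_{[1]}(s^{-1}z)\,
\ell^+(z)\,\ell^+_{[1]}(s_*z)\cdots\ell^+_{[2J]}(s_*^{2J}z). \label{prod}
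\end{equation}
It is shown in \cite[\S\S2--4]{JKOS} that the twistor obeys the shifted cocycle
condition, and that (\ref{prod}) satisfies (\ref{RLL}) as a formal series in
$s$ at fixed $q^c$. The denominators in these formulas vanish only when $q$ is
a root of unity, so $q$ may be taken numerical.

The cocycle condition also gives
\[
L_1(z_1)L_2(z_2)=G(s)\,L^\Delta\,G(s_*)^{-1}.
\]
Here $L^\Delta$ is the twisted $R$-matrix evaluated on the tensor product
module $\pi_{z_1}\otimes\pi_{z_2}$, and
$G(s)=\lim_J\prod_{j=1}^{2J}\sigma_1^jR_0(s^jz_1/z_2)^{-1}\sigma_1^j$ is the
evaluated twistor. For $z_1=qz_2$ the vector $\omega$ spans a trivial
submodule, and for $z_2=qz_1$ the covector $\omega^t$ defines a trivial
quotient. On these $L^\Delta$ acts as $1$. Since $\omega$ and $\omega^t$ are
eigenvectors of every factor of $G$, we get (\ref{qdet}) as a formal series.
The constants $\delta,\delta'$ converge and are non-zero when
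$|s|,|s_*|<|q|^2$.

\begin{thm}\label{verma}
(i) For all $q$ and $K$ there is $\eta_0>0$ such that, for $|s|,|s_*|<\eta_0$,
formula (\ref{prod}) makes every highest weight module of level $c$ admissible
of order $K$.

(ii) Fix $q$ and $c$. Let $v$ be the highest weight vector, $hv=\kappa v$, and
let $v^*$ be dual to $v$. For small $s$ the product in (\ref{T}) is regular,
and
\begin{equation}
\lim_{s\to0}\,\langle v^*,T(z)v\rangle
=(1-q^{-2c-2})(q^\kappa+q^{-\kappa})+2(1-q^2)\,q^{-c-2}. \label{vev}
\end{equation}
Hence $T(z)\ne0$ for small $p$, for all but at most two values of $q^\kappa$.
\end{thm}

\begin{proof}
(i) The matrices $R_0(x)^{\pm1}$ are meromorphic on $\CC$ and holomorphic for
$|x|<|q|$. Let $B\ge1$ bound their norms on $|x|\le|q|/2$. Choose an entire
function $g_0$ with $g_0(0)=1$ and no zero in $|x|<|q|$, such that
$g_0R_0^{\pm1}$ are entire. We set $\eta_0=\min(|q|^2,B^{-8K})$,
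$\eta=\max(|s|,|s_*|)<\eta_0$, and
\[
g(x)=\prod_{j\ge1,\ l\ge0}g_0(s^js_*^lx)\,g_0(s^{j-1}s_*^{l+1}x).
\]
This function has no zero in $|x|<|q|/\eta$, a disc containing $0$, $1$ and
$q^{\pm1}$.

Fix a matrix element of $\bL$ with $k\le K$, and let the $z_i$ vary in a
compact subset of $\CC^*$. By (\ref{prod}), $\bL$ consists of $2k$ strings of
factors indexed by $j$. Call a factor $\ell^\pm(u)$ \emph{far} if
$|u|^{\pm1}\le\eps$. Choose $\eps$ so small that both arguments of $R_0$ in
(\ref{trig}) have modulus at most $|q|/2$ whenever one factor is far and the
other is far or belongs to a string. Then choose an even $j_0$ such that the
factors with $j>j_0$ have $|u|^{\pm1}\le\eps/2$.

Write each factor with $j>j_0$ as its constant term plus a remainder, and
expand. Since $\sigma{\cal K}\sigma={\cal K}^{-1}$, adjacent constant terms
cancel in pairs. A term with $\nu$ remainders thus has at most $2\nu+n_0$
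factors, with $n_0$ fixed, and does not depend on $J$. The constant terms are
far factors. By Cauchy's formula, the remainder of index $j$ is an integral of
far factors over $|u|^{\pm1}=\eps$, against a measure of mass at most
$C\eta^j$. Here and below $C$ denotes constants independent of the term.

Put each factor in its own auxiliary space and move all the $\ell^-$ to the
right by (\ref{trig}). This takes at most $(2\nu+n_0)^2/4$ exchanges. Those
between two factors with $j\le j_0$ are fixed in number, and their poles are
cancelled by $\prod_{i<i'}g(z_{i'}/z_i)$. Each of the others costs at most
$B^2$ in norm. After reordering, every factor acts within a fixed
finite-dimensional subspace of $H$, with bounded norm. Contracting the auxiliary
indices costs a constant per factor. The term, multiplied by
$\prod g(z_{i'}/z_i)$, is therefore bounded by
\[
C^{\nu+1}B^{2\nu^2}\prod_{\rm remainders}\eta^j.
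\]
If the strings carry $\nu_1,\dots,\nu_{2k}$ remainders, the sum of the last
product over their positions is at most
\[
(\eta;\eta)_\infty^{-2k}\,\eta^{\sum\nu_i(\nu_i+1)/2}\le C\,\eta^{\nu^2/4k}.
\]
Since $B^2\eta^{1/4k}<1$, the expansion converges uniformly. Its sum is
holomorphic in $z\in(\CC^*)^k$ and, at fixed $q^c$, in $s$ on the disc
$\eta<\eta_0$, including $s=0$.

The case $k=1$ defines the modes $L_n$. For general $k$, consider a Laurent
coefficient of the matrix element in the domain
$|z_{i'}/z_i|<|q|/\eta$, $i<i'$. It is holomorphic in $s$, and has the same
Taylor series as the corresponding matrix element of a product of modes. So the
two are equal. In the same way (\ref{RLL}) and (\ref{qdet}) hold for the Taylor
series, hence for the functions.

(ii) In (\ref{T}) the ratios $z_{i+1}/z_i$ are $q^{-1}s_*$, $q^{c+2}$ and
$q^{-1}s_*$. They stay bounded as $s\to0$, so the product is regular for small
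$s$. By the grading, $\langle v^*,\bL v\rangle$ is a power series in these
ratios. It is holomorphic in them and in $s$ near the limit point. At $s=0$ we
have $L=\ell^+$, and the series equals the constant ${\cal K}^{\otimes4}$ with
$h=\kappa$. Now
\[
{\cal K}^{\otimes4}\chi_{12}\chi_{34}
=q^{-\kappa}e_{++++}+q^{\kappa}e_{----}-e_{++--}-e_{--++}.
\]
At $s=0$ the matrix $\hR(x)$ has the six-vertex weights $1-q^2x^2$, $q(1-x^2)$
and $(1-q^2)x$. Applying $\chi^t_{13}\chi^t_{24}\hR_{23}(x)$ therefore gives
$(1-q^2x^2)(q^\kappa+q^{-\kappa})+2(1-q^2)x$. For $x=q^{-c-2}$ this is
(\ref{vev}).
\end{proof}

\remark If $T(z)\ne0$ and $F\ne1$, then $T(z)$ is not a multiple of the
identity, by (\ref{TL}).

\section{Commuting subalgebras and Poisson structures}

As in \cite{AFRS,AFR20}, two operators are said to commute when their exchange
function is identically $1$. No independence of the parameters is assumed here.

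\begin{thm}\label{abel}
Let $X(z)$ be an exchange operator obtained from Lemma \ref{moves}, with points
$a_1z,\dots,a_kz$, and let $D=\sum[a_i]$. Then $X(z)$ and $X(w)$ commute if and
only if
\[
(1-[q^c])\,D=0\quad\mbox{in }\Lambda.
\]
In particular:

(i) $T(z)$ and $T(w)$ commute as soon as one of $p$, $p_*$, $q^{2c}$ lies in
$q^{4\ZZ}$. Moreover $T(z)$ commutes with $L(w)$ if and only if
$q^{2c}\in q^{4\ZZ}$, hence at every even level.

(ii) On the surface $s^ms_*^n=q^{-2}$, the $t_{m,n}(z)$ commute among
themselves if and only if $p^m\in q^{4\ZZ}$, or $q^{2c}\in q^{4\ZZ}$, or both
$p^mq^{2c}$ and $p^mq^{-2c}$ lie in $q^{4\ZZ+2}$.
\end{thm}

\begin{proof}
By (\ref{EE}), the exchange function of $X(z)$ with $X(w)$ is $U^W(z/w)$, where
$W=(E_*-E)\sum[1/a_i]$. The unitary characters $\zeta$ of the discrete group
$\CC^*$ with $\zeta(-1)=1$ and $\zeta(q)=-1$ separate the elements of
$\Lambda$. If $\zeta(D)=0$, then $\zeta(W)=0$. Otherwise (\ref{EE}) shows that
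$\zeta(s)\neq1$, $\zeta(s_*)\ne1$ and
\[
\zeta(W)=|\zeta(D)|^2\,
\frac{\zeta(s_*)-\zeta(s)}{(1-\zeta(s))(1-\zeta(s_*))}.
\]
So $\zeta(W)=0$ exactly when $(1-\zeta(q^c))\zeta(D)=0$, which proves the
criterion.

For (i), $D=(1-[s])(1-[s_*])$ and $F=U^{[s_*]-[s]}$, while $[a]=1$ means
$a^2\in q^{4\ZZ}$. For (ii), $D$ is a unit times $1-[s^m]$, so the criterion is
$1+[s^mq^c]=[s^m]+[q^c]$. Each of the four terms is a basis element up to sign.
Equality therefore holds exactly when $[s^m]=1$, or $[q^c]=1$, or both sides
vanish.
\end{proof}

\remark The first two cases of (ii) correspond to the lines of \cite{AFR20},
where further cancellations for $N=2$ were left as a possibility. The third
case shows that they do occur, for instance at $m=n=-2$, $p=iq$, $p_*=-iq$.

\medskip

Let $\psi(x)=x\,\frac{d}{dx}\ln U(x)$. The $q$-Virasoro structure function of
\cite{AFRS} is $(\ln q)\,\psi(x)$.

\begin{thm}\label{poisson}
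Fix $p$ and $q$, and let $c=2k+\beta$ with $k\in\ZZ$. With $x=z/w$,
\begin{align*}
\{T(z),T(w)\}&:=\lim_{\beta\to0}\frac1\beta\big(T(z)T(w)-T(w)T(z)\big)\\
&\phantom{:}=(\ln q)\big(2\psi(x)-\psi(sx)-\psi(x/s)\big)\,T(z)T(w).
\end{align*}
\end{thm}

\begin{proof}
Since ${\cal Y}=1$ at $\beta=0$, the structure function is the derivative of
$\ln{\cal Y}$ there. With $s_*=sq^{-c}$, formula (\ref{Y}) gives
\[
(\ln q)\big(\psi(q^cx)+\psi(q^{-c}x)-\psi(s_*x)-\psi(x/s_*)\big),
\]
and $\psi$ is $q^2$-periodic.
\end{proof}

When $p=q^{2j}$ with $j$ odd, $\psi(s^{\pm1}x)=-\psi(x)$ and we recover four
times the $q$-Virasoro structure function. For other $p$ the bracket is a
one-parameter deformation of it, which Theorem \ref{TT} quantizes with the
level as the quantization parameter.

\section{Concluding remarks}

The surface conditions belong to bilinear traces and are not required by the
algebra itself. For generic parameters, exchange operators with a non-constant
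function first appear in degree four, and the single function $F$ accounts for
all of them.

Several points remain open. We have constructed admissible modules only for
small nomes, with a bound depending on the number of factors. Theorems
\ref{nonzero}--\ref{group} exclude the countably many hypersurfaces on which
two of $p,p_*,q$ are multiplicatively dependent. For $N>2$ we have proved the
exchange identities but not the non-vanishing of $T(z)$. Finally, as in
\cite{AFRS,AFR17,AFR19}, all our relations are identities of meromorphic
functions. The poles of the products may add $\delta$-function terms to the
relations between modes, even where the exchange function is $1$, and we have
not computed these terms.

\end{document}
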